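\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}

\title{Stable Matching with Random Tie-Breaking:\\ Identical Lists Maximize Partner Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the men-proposing Gale--Shapley algorithm when the men's lists are arbitrary and each woman's list is uniformly random. In 1976 Knuth asked whether the women then change partners most often, on average, when all men have the same list. We prove that they do. With $n$ men, the expected number of partner changes is at most $(n+1)H_n-2n$. With $n$ women and complete lists, equality holds exactly when the men's lists are identical. The bound remains valid for any number of women, for incomplete lists, and for men who choose their proposals adaptively. The proof starts from the product formula for the stability probability under one-sided uncertainty, turns it into a martingale given by a permanent, and bounds this permanent from below. We also show that identical lists uniquely maximize the expected number of proposals.
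\end{abstract}

\section{Introduction}

In the \emph{Stable Marriage problem}, $n$ men and $n$ women rank each other. The goal is a matching in which no man and woman both prefer each other to their partners. The algorithm of Gale and Shapley~\cite{GS62} finds one by letting free men propose down their lists, while each woman keeps the best proposer she has seen. A \emph{partner change} occurs when an engaged woman accepts a new proposal and drops her current partner. We ask how many partner changes to expect when the men's lists are fixed and the women's lists are independent and uniformly random.

This model describes a school choice market in which the schools are indifferent between applicants and each school breaks ties by its own lottery. A partner change is then a tentative offer that is later withdrawn. If all men have the same list, the women receive $n,n-1,\dots,1$ proposals. A woman who receives $k$ proposals in random order changes partner $H_k-1$ times on average, where $H_k=1+\frac12+\dots+\frac1k$. The expected total is therefore
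\begin{equation}\label{eq:target}
\sum_{j=1}^n (H_j-1)=(n+1)H_n-2n .
\end{equation}
Among the research problems that close his lectures on stable marriage, Knuth~\cite[Lecture~7]{Knu76} asks for the mean number of partner changes, and whether identical lists are the worst case in this model.\footnote{We restate the question from memory and in our own words. To allow for differences in wording, we answer it both for partner changes and for proposals.} To our knowledge the second question has remained open. The last woman to be engaged receives one proposal and every other woman at most $n$. This gives the upper bound $(n-1)(H_n-1)$, which exceeds \eqref{eq:target} by $n-2H_n+1$.

Most earlier work makes the \emph{men's} lists random. Wilson~\cite{Wil72} bounded the mean number of proposals by $nH_n$, and Knuth~\cite{Knu76} showed that it is at least $nH_n-O(\log^4 n)$ when both sides are random. Knuth also conjectured that, with random men, identical women's lists minimize this mean~\cite{Knu76,Knu96}, and Knoblauch~\cite{Kno09} determined its leading term. That conjecture concerns the opposite model to ours, and we do not address it. Closer to our setting, Knuth, Motwani and Pittel~\cite{KMP90} count the acceptances of a single woman in order to estimate her number of stable partners. Gimbert, Mathieu and Mauras~\cite{GMM21} extend such estimates to correlated preferences.

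Our starting point is an idea of Aziz et al.~\cite[Section~5]{ABG+16}, whose \emph{compact indifference model} contains our setting. When only one side is uncertain, the probability that a given matching $\mu$ is stable splits into one factor per uncertain agent. If $k_w(\mu)-1$ men prefer $w$ to their partners in $\mu$, this probability is $\prod_w 1/k_w(\mu)$. They use the formula to compute stability probabilities, and they note that identical men's lists give the value $1/n!$ to every perfect matching.

We apply the formula to the output of the algorithm. The output can be $\mu$ only if $\mu$ is stable, and in that case $w$ has received exactly $k_w(\mu)$ proposals. Summing over the $n!$ perfect matchings shows that the numbers $k_w$ of proposals received satisfy
\begin{equation}\label{eq:warm}
\E\prod_w k_w\le n!,\qquad\text{and hence}\qquad \E\sum_w\ln k_w\le\sum_{j=1}^n\ln j .
\end{equation}
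Knuth's question asks for the second inequality with $H_k$ in place of $\ln k$. The difference $H_k-\ln k$ is largest for small $k$, so \eqref{eq:warm} alone does not suffice. The following example shows that no comparison of individual outcomes can work either.

\begin{example}\label{ex:1}
Let $m_1$ and $m_2$ have the list $w_1,w_2,w_3$, and let $m_3$ have the list $w_2,w_1,w_3$. The numbers of proposals received by $w_1,w_2,w_3$ are (i)~$(2,2,1)$ with probability $\frac12$, (ii)~$(3,2,1)$ with probability $\frac13$, and (iii)~$(3,3,1)$ with probability $\frac16$. The corresponding values of $\sum_w(H_{k_w}-1)$ are $1$, $\frac43$ and $\frac53$. The last exceeds the value $\frac43$ of \eqref{eq:target}, but the mean is only $\frac{11}{9}$.
\end{example}

\subsection{Uncertainty Models}

In all three of our models, the women's lists are complete, independent and uniformly random. The models differ in how the $n$ men behave.

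\begin{itemize}
\item \textbf{Fixed-List Model}: There are $n$ women, and each man has a given complete list. This is the setting of Knuth's question.
\item \textbf{Adaptive Model}: There are any number of women. An adversary who has seen all earlier proposals and answers either stops, or selects a free man and a woman to whom he has not yet proposed.
\item \textbf{Fully Random Model}: There are $n$ women, and the men's lists are also complete, independent and uniformly random.
\end{itemize}

The adaptive model includes the Gale--Shapley algorithm on any fixed men's lists, complete or not.

\subsection{Extremal Problems}

Let $C$ be the number of partner changes and $R$ the number of proposals in a run. We consider two problems.

\begin{itemize}
\item \textsc{MostPartnerChanges}: How large can $\E C$ be, and which lists attain the maximum?
\item \textsc{MostProposals}: How large can $\E R$ be in the fixed-list model, and which lists attain the maximum?
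\end{itemize}

\begin{table}[tb]
\centering
\begin{tabular}{llll}
\toprule
Model & Quantity & Value & Reference\\
\midrule
Fixed-list\quad & maximum of $\E C$\quad & $(n+1)H_n-2n$ & Theorem~\ref{thm:knuth}\\
 & maximum of $\E R$ & $n(n+1)/2$ & Theorem~\ref{thm:proposals}\\
 & \multicolumn{3}{l}{both attained by identical lists and by no others}\\
\midrule
Adaptive & maximum of $\E C$ & $(n+1)H_n-2n$ & Theorem~\ref{thm:adaptive}\\
\midrule
Fully random\quad & $\E C$ & $n(\ln\ln n+\gamma-1)+O(n/\log n)$\quad & Proposition~\ref{prop:random}\\
\bottomrule
\end{tabular}
\caption{Overview of the results. Here $\gamma$ is Euler's constant.}\label{tab:results}
\end{table}

\subsection{Results}

The results are collected in Table~\ref{tab:results}. The main one is the exact solution of \textsc{MostPartnerChanges}, which answers Knuth's question affirmatively for every $n$. It rests on two tools. First, the product in \eqref{eq:warm} is one term of a permanent whose expectation is exactly $n!$. Second, whenever too many women receive few proposals, the other terms of this permanent are large enough to pay for the difference between $H_k$ and $\ln k$.

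The results on proposals and on the fully random model are elementary and may be folklore. We use the first to identify the extremal lists, and include the second for comparison.

\section{Preliminaries}

A \emph{history} is a sequence of proposals together with their answers. A \emph{proposal rule} maps each history either to the instruction to stop, or to a pair $(m,w)$ such that $m$ is free and has not yet proposed to $w$. A woman accepts a proposal if she prefers the proposer to all her earlier proposers. We take rules to be deterministic; our upper bounds extend to randomized rules by conditioning on their coins. Let $k_w$ be the number of proposals received by $w$, and let $C_w$ be her number of partner changes.

A woman who has received a proposal stays engaged. Hence at most $n$ women receive proposals, and a run has at most $n^2$ steps.

We use two classical facts about strict lists. First, the Gale--Shapley algorithm returns the same stable matching for every order of the free proposers. Each proposer proposes exactly to his final partner and to those he prefers to her, or to his whole list if he stays unmatched~\cite{GS62,MW71}. Second, all stable matchings of an instance match the same set of agents~\cite{GS85}.

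The next lemma is the step-by-step form of the product formula. It is an instance of Knuth's principle of deferred decisions~\cite{Knu76,KMP90}.

\begin{lemma}\label{lem:accept}
Under any proposal rule, condition on a history after which $w$ has received $k$ proposals and is to receive the next one. Then she accepts it with probability $1/(k+1)$.
\end{lemma}
\begin{proof}
The history occurs if and only if every woman's list produces the answers recorded for her. This is a separate condition on each list, so the lists remain independent. The condition on the list of $w$ involves only the relative order of her $k$ earlier proposers. Given any such order, the new proposer is equally likely to occupy each of the $k+1$ positions relative to them. \qed
\end{proof}

\begin{lemma}\label{lem:harmonic}
Under any proposal rule, $\E C_w=\E\sum_{i=2}^{k_w}1/i$ for every woman $w$.
\end{lemma}
\begin{proof}
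By Lemma~\ref{lem:accept}, the current value of $C_w-\sum_{i=2}^{k_w}1/i$ is a martingale. It starts at zero, and the number of steps is bounded. \qed
\end{proof}

In the fixed-list model the numbers $k_w$ do not depend on the order of the free men. So neither does $\E C$.

\section{General Results}

This section develops the two tools. We first construct a martingale for an arbitrary proposal rule. We then prove a deterministic inequality for the matrices that arise at the end of a run.

\subsection{A Martingale for the Proposal Process}

We maintain an $n\times n$ matrix $A$ whose rows are indexed by the men. Column $j$ belongs to the $j$th woman to receive a proposal, and it consists of ones until there is such a woman. If the column belongs to $w$, its entry in row $m$ is
\[
\begin{cases}
1 & \text{if $m$ has not yet proposed to $w$,}\\
\text{the current value of }k_w & \text{if $m$ is engaged to $w$,}\\
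0 & \text{if $w$ has refused or dropped $m$.}
\end{cases}
\]
Thus each engaged pair carries the reciprocal of the woman's factor in the product formula. We write $\per A=\sum_{\sigma}\prod_i A_{i\sigma(i)}$ for the permanent, the sum being over all permutations.

\begin{lemma}\label{lem:martingale}
Under any proposal rule, the final matrix satisfies $\E\per A=n!$.
\end{lemma}
\begin{proof}
Initially all entries are $1$, so $\per A=n!$. The first proposal to a woman leaves $A$ unchanged. Suppose now that $m$ proposes to $w$, who has received $k\ge1$ proposals and is engaged to $m'$. Only the entries of $m'$ and $m$ in her column change, and they currently equal $(k,1)$. By Lemma~\ref{lem:accept}, they become $(k+1,0)$ with probability $k/(k+1)$, and $(0,k+1)$ with probability $1/(k+1)$. Their conditional expectation is again $(k,1)$. The permanent is linear in each column, so $\per A$ is a martingale. The number of steps is bounded, and the claim follows. \qed
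\end{proof}

In Example~\ref{ex:1} the three final permanents are $5$, $6$ and $9$, and their mean is $6$.

\subsection{A Lower Bound for Permanents}

Call an $n\times n$ matrix $B$ \emph{admissible} if its diagonal entries $k_1,\dots,k_n$ are positive integers, its other entries are $0$ or $1$, and each column $i$ contains at most $k_i-1$ zeros. Principal submatrices of admissible matrices are admissible. Our aim is to prove that $\ln(\per B/n!)\ge\sum_i H_{k_i}-\sum_{j\le n}H_j$.

Let $G$ be the graph on $V=\{1,\dots,n\}$ in which distinct $i$ and $j$ are adjacent if $B_{ij}=B_{ji}=1$. Give the edge $ij$ the weight $b_{ij}=1/(k_ik_j)$. Let $\Lambda$ be the total weight of the edges, let $d_i$ be the total weight of the edges at $i$, and let $\Delta=\max_i d_i$. For $X\subseteq V$ and $t\ge0$, put
\[
Z_t(X)=\sum_{F}\ \prod_{ij\in F}t\,b_{ij},
\]
where $F$ ranges over the matchings of the subgraph induced by $X$, including the empty one. We abbreviate $Z_1$ to $Z$. Finally, let
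\[
c(k)=H_k-\ln k-\gamma,\qquad D=\sum_{i=1}^n c(k_i)-\sum_{j=1}^n c(j).
\]
The quantity $D$ is the error made by replacing harmonic numbers with logarithms. For every positive integer $s$,
\begin{equation}\label{eq:step}
\frac1{2(s+1)^2}<c(s)-c(s+1)=\int_0^1\frac{1-x}{(s+x)(s+1)}\,dx<\frac1{2s^2}.
\end{equation}
So $c$ is decreasing. It is positive because it tends to zero.

We first show that a positive error forces $G$ to have edges.

\begin{lemma}\label{lem:edges}
For every admissible matrix, $D\le\Lambda/2$. The inequality is strict unless $(k_1,\dots,k_n)$ is a permutation of $(1,\dots,n)$.
\end{lemma}
\begin{proof}
Relabel the indices so that $k_1\le\dots\le k_n$, and put $a_i=1/k_i$. Let $N_i=\{u: B_{ui}=0\}$, so that $i\notin N_i$ and $|N_i|\le k_i-1$. If distinct $u$ and $i$ are not adjacent, then $u\in N_i$ or $i\in N_u$. Subtracting the non-edges from the set of all pairs gives
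\[
\Lambda\ \ge\ \sum_{i=1}^n a_i\Big(\sum_{u<i}a_u-\sum_{u\in N_i}a_u\Big).
\]
Inside the parentheses, cancel the indices that occur in both sums. Each remaining term of the first sum is at least $a_i$. Each remaining term of the second has $u>i$, and so is at most $a_i$. The expression in parentheses is thus at least $a_i(i-1-|N_i|)\ge a_i(i-k_i)$. Hence
\begin{equation}\label{eq:lambda}
\Lambda\ \ge\ \sum_{i=1}^n\frac{i-k_i}{k_i^2}.
\end{equation}

Next we claim that, for distinct positive integers $i$ and $k$,
\[
c(k)-c(i)<\frac{i-k}{2k^2}.
\]
If $i>k$, the left side is the sum of $c(s)-c(s+1)$ over $k\le s<i$. By \eqref{eq:step}, each term is less than $1/(2k^2)$. If $i<k$, the left side is minus the sum of $c(s)-c(s+1)$ over $i\le s<k$. By \eqref{eq:step}, each term is more than $1/(2k^2)$. This proves the claim, and for $i=k$ both sides vanish. Taking $k=k_i$, summing over $i$ and applying \eqref{eq:lambda} completes the proof. \qed
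\end{proof}

We now relate the edge weights to $Z$. We use the deletion recurrence of Heilmann and Lieb~\cite{HL72}. We also use the standard device of integrating the logarithmic derivative of a partition function; see, e.g.,~\cite{DJPR17}.

\begin{lemma}\label{lem:dimer}
\begin{enumerate}
\item[(a)] Every vertex $i$ satisfies $Z(V)\ge\big(1+\frac{d_i}{1+\Delta}\big)Z(V-i)$.
\item[(b)] Suppose that the ends of every edge can be named $i$ and $j$ so that $d_i\le\frac65$ and $d_j-b_{ij}\le\frac35$. Then $\ln Z(V)\ge\Lambda/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\in X$, classifying the matchings by the edge that covers $i$, if any, gives
\begin{equation}\label{eq:rec}
Z_t(X)=Z_t(X-i)+t\sum_{j}b_{ij}\,Z_t(X-i-j),
\end{equation}
where $j$ ranges over the neighbours of $i$ in $X$. Since $Z_t(X-i-j)\le Z_t(X-i)$, it follows that
\begin{equation}\label{eq:ratio}
Z_t(X)\le\big(1+t\,d_i(X)\big)Z_t(X-i),
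\end{equation}
where $d_i(X)$ is the total weight of the edges from $i$ into $X$.

(a) By \eqref{eq:ratio}, $Z(V-i-j)\ge Z(V-i)/(1+\Delta)$ for every neighbour $j$ of $i$. Substitute this into \eqref{eq:rec} with $X=V$ and $t=1$.

(b) For each edge, name its ends as in the hypothesis. Since $d_j(V-i)=d_j-b_{ij}$, two applications of \eqref{eq:ratio} give
\[
Z_t(V)\le\big(1+\tfrac65t\big)\big(1+\tfrac35t\big)Z_t(V-i-j).
\]
The derivative of $Z_t(V)$ with respect to $t$ is the sum of $b_{ij}Z_t(V-i-j)$ over all edges $ij$, and $Z_0(V)=1$. Therefore
\[
\ln Z(V)\ \ge\ \Lambda\int_0^1\frac{dt}{(1+\frac65t)(1+\frac35t)}
\ =\ \Lambda\cdot\frac53\ln\frac{11}{8}\ \ge\ \frac\Lambda2,
\]
because $\frac53\ln\frac{11}{8}=0.530\ldots$ \qed
\end{proof}

Part (b) applies when all weighted degrees are small. Part (a) lets us delete a vertex when they are not.

\begin{theorem}\label{thm:per}
Every admissible $n\times n$ matrix $B$ with diagonal $k_1,\dots,k_n$ satisfies
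\[
\ln\frac{\per B}{n!}\ \ge\ \sum_{i=1}^nH_{k_i}-\sum_{j=1}^nH_j .
\]
The inequality is strict unless the diagonal is a permutation of $(1,\dots,n)$.
\end{theorem}
\begin{proof}
A matching $F$ of $G$ defines the permutation that swaps the ends of each of its edges and fixes all other indices. This permutation contributes $\prod_i k_i\cdot\prod_{ij\in F}b_{ij}$ to the permanent. All other contributions are nonnegative, so $\per B\ge Z(V)\prod_i k_i$. By the definition of $c$,
\[
\sum_{i=1}^n\ln k_i-\ln n!+D=\sum_{i=1}^nH_{k_i}-\sum_{j=1}^nH_j .
\]
It therefore suffices to prove that $\ln Z(V)\ge D$, with strict inequality unless the diagonal is a permutation of $(1,\dots,n)$. We use induction on $n$. For the empty matrix both sides are zero.

\emph{Case 1: Some vertex $i$ satisfies $Z(V)\ge e^{c(k_i)}Z(V-i)$.}
Deleting row and column $i$ leaves an admissible matrix. Its graph is $G-i$ with the same weights, and its error is $D-c(k_i)+c(n)$. By induction,
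\[
\ln Z(V)\ \ge\ c(k_i)+\big(D-c(k_i)+c(n)\big)\ =\ D+c(n)\ >\ D .
\]

\emph{Case 2: Every vertex $i$ satisfies $Z(V)<e^{c(k_i)}Z(V-i)$.}
Lemma~\ref{lem:dimer}(a) then gives
\begin{equation}\label{eq:degree}
d_i<(1+\Delta)\big(e^{c(k_i)}-1\big)\qquad\text{for all }i.
\end{equation}
We have $c(1)=1-\gamma<0.43$ and $c(2)=\frac32-\ln2-\gamma<0.23$. Hence
\[
e^{c(1)}-1<\tfrac{6}{11},\qquad e^{c(2)}-1<\tfrac{3}{11}.
\]
Apply \eqref{eq:degree} to a vertex with $d_i=\Delta$. Since $c$ is decreasing, we get $\Delta<\frac6{11}(1+\Delta)$, that is, $\Delta<\frac65$. Applying \eqref{eq:degree} again shows that every vertex $j$ with $k_j\ge2$ has $d_j<\frac{11}{5}\cdot\frac3{11}=\frac35$.

Consider any edge, and name its ends so that $k_i\le k_j$. Then $d_i<\frac65$. If $k_j\ge2$, then $d_j-b_{ij}<\frac35$. Otherwise $k_i=k_j=1$, so $b_{ij}=1$ and $d_j-b_{ij}<\frac15$. The hypothesis of Lemma~\ref{lem:dimer}(b) thus holds. Together with Lemma~\ref{lem:edges}, it yields
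\[
\ln Z(V)\ \ge\ \Lambda/2\ \ge\ D,
\]
and the last inequality is strict unless the diagonal is a permutation of $(1,\dots,n)$. \qed
\end{proof}

\section{Adaptive Model}

We can now bound the number of partner changes for an arbitrary proposal rule.

\begin{theorem}\label{thm:adaptive}
For $n$ men, any number of women and any proposal rule,
\[
\E C\le(n+1)H_n-2n .
\]
Suppose that equality holds and that the rule always ends with all men engaged. Then, with probability one, the nonzero numbers $k_w$ are a permutation of $(1,\dots,n)$.
\end{theorem}
\begin{proof}
If the rule stops while some men are free, let each of them propose to a separate new woman with a uniformly random list. This causes no partner change. We may therefore assume that the run ends with all men engaged, so that exactly $n$ women have received proposals. Let $k_1,\dots,k_n$ be their numbers of proposals, in the order of the columns of $A$.

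Permute the rows of the final matrix so that the engaged pairs lie on the diagonal. This does not change the permanent. The diagonal is now $k_1,\dots,k_n$, and all other entries are $0$ or $1$. Column $i$ contains exactly $k_i-1$ zeros, one for each man rejected by its woman. So the matrix is admissible. We apply Lemma~\ref{lem:harmonic}, Theorem~\ref{thm:per}, Jensen's inequality and Lemma~\ref{lem:martingale}, in this order:
\begin{align*}
\E C-\sum_{j=1}^n(H_j-1)
&=\E\Big[\sum_{i=1}^nH_{k_i}-\sum_{j=1}^nH_j\Big]\\
&\le\E\ln\frac{\per A}{n!}\ \le\ \ln\frac{\E\per A}{n!}\ =\ 0 .
\end{align*}
By \eqref{eq:target}, this is the stated bound. If equality holds, then Theorem~\ref{thm:per} is tight with probability one, which gives the last claim. \qed
\end{proof}

With fewer women than men, the bound can be sharpened.

\begin{corollary}
For $n$ men and $q\le n$ women, the maximum of $\E C$ over all proposal rules is $\sum_{j=n-q+1}^{n}(H_j-1)$.
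\end{corollary}
\begin{proof}
When a rule stops, at least $n-q$ men are free. Choose $n-q$ of them, add $n-q$ new women with independent uniformly random lists, and let the chosen men propose to the new women according to one common list. The new women receive $n-q,\dots,1$ proposals. By Lemma~\ref{lem:harmonic}, they make $\sum_{j=1}^{n-q}(H_j-1)$ partner changes in expectation. Theorem~\ref{thm:adaptive}, applied to the extended rule, gives the upper bound. Identical complete lists attain it, since the $q$ women then receive $n,\dots,n-q+1$ proposals. \qed
\end{proof}

\section{Fixed-List Model}

It remains to identify the lists that attain the bound. We do this by first solving \textsc{MostProposals}. Let $r_m$ be the position of $m$'s final partner in his list, so that $R=\sum_m r_m$. The first claim below is the property known in random assignment as the equal division lower bound.

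\begin{theorem}\label{thm:proposals}
In the fixed-list model, $\Pr[r_m\le j]\ge j/n$ for every man $m$ and every $1\le j\le n$. Consequently $\E R\le n(n+1)/2$. Equality holds if and only if all men have the same list.
\end{theorem}
\begin{proof}
Let $S$ consist of the first $j$ women on the list of $m$. Let $I$ be the given instance, and obtain $I_S$ from it by deleting all women outside $S$.

We show, by induction along the run on $I$, that every proposal to a woman in $S$ is also made in the run on $I_S$. Suppose that $m'$ proposes to $w\in S$ in $I$. Every $w'\in S$ whom he prefers to $w$ has already received a proposal from a man she prefers to $m'$. By induction she also receives that proposal in $I_S$, so she is not the final partner of $m'$ there. Hence $m'$ proposes to $w$ in $I_S$.

If $r_m>j$, every woman in $S$ receives in $I$ a proposal from a man she prefers to $m$. The same is then true in $I_S$, so $m$ is unmatched in $I_S$. The set of matched men is the same in all stable matchings of $I_S$, and we may therefore compute it by letting the women propose. Reveal their lists one entry at a time. Each proposal goes to a uniformly random man among those whom the proposer has not yet tried, and these include all men who have no proposal so far. Thus each newly reached man is uniform among the men not yet reached. Reached men stay engaged, and the run ends when $j$ men have been reached. So the matched men form a uniformly random set of size $j$. It follows that $\Pr[r_m>j]\le1-j/n$, and
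\[
\E r_m=\sum_{j=0}^{n-1}\Pr[r_m>j]\le\frac{n+1}{2}.
\]

Identical lists give $R=n(n+1)/2$. For the converse we use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and suppose that equality holds. Then $\Pr[r_m=1]=1/n$ for every $m$.

Suppose that two men $m$ and $m'$ have different first choices $w$ and $w'$. Then $m$ obtains $w$ whenever she ranks him first, which has probability $1/n$. He also obtains her when $w'$ ranks $m'$ first and the list of $w$ begins with $m',m$. This is a disjoint event of positive probability, a contradiction. Hence all men have the same first choice $w_1$. For $n=2$ this determines the lists.

For $n\ge3$, let all men propose to $w_1$ first. She keeps a uniformly random man $x$, independently of the other women's lists. The rest of the run is a run on the instance without $x$ and $w_1$, and its expected number of proposals is at most $n(n-1)/2$. Since $\E R=n+n(n-1)/2$, this bound is attained for every $x$. By induction, all men other than $x$ rank the remaining women in the same way. For any two men we can choose $x$ different from both, so all lists coincide. \qed
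\end{proof}

We obtain the answer to Knuth's question.

\begin{theorem}\label{thm:knuth}
In the fixed-list model, the expected number of partner changes is at most $(n+1)H_n-2n$. Equality holds if and only if all men have the same list.
\end{theorem}
\begin{proof}
The bound is a special case of Theorem~\ref{thm:adaptive}. With identical lists the women receive $n,n-1,\dots,1$ proposals, so equality follows from Lemma~\ref{lem:harmonic}. Conversely, suppose that equality holds. By Theorem~\ref{thm:adaptive}, the numbers $k_w$ are a permutation of $(1,\dots,n)$ with probability one. Hence $\E R=n(n+1)/2$, and the lists are identical by Theorem~\ref{thm:proposals}. \qed
\end{proof}

\section{Fully Random Model}

The worst case in Theorem~\ref{thm:knuth} is of order $n\ln n$. Typical lists cause far fewer changes, as follows from the coupon-collector analysis of Wilson and Knuth.

\begin{proposition}\label{prop:random}
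In the fully random model, $\E C=n(\ln\ln n+\gamma-1)+O(n/\log n)$.
\end{proposition}
\begin{proof}
Following Wilson~\cite{Wil72}, let the free man draw a uniformly random woman, and ignore the draw if he has already proposed to her. The run ends when every woman has been drawn. If $w$ is drawn $a_w$ times, then $a_w\ge k_w$ and $\E\sum_w a_w=nH_n$. Knuth~\cite{Knu76} proved that $\E R\ge nH_n-O(\log^4n)$ in this model. Therefore
\[
0\le\E\sum_w(H_{a_w}-H_{k_w})\le\E\sum_w(a_w-k_w)=O(\log^4n).
\]
Lemma~\ref{lem:harmonic}, applied conditionally on the men's lists, gives $\E C=n(\E H_{a_w}-1)+O(\log^4n)$ for any fixed woman $w$.

Generate the draws by independent Poisson processes of rate one, one for each woman. Let $N$ be the process of $w$, and let $T$ be the time by which all other women have been drawn. Then $a_w=\max\{1,N(T)\}$ and $\Pr[N(T)=0]=1/n$. The time $T$ is independent of $N$, and it is a sum of independent exponential variables with rates $1,\dots,n-1$. So it has mean $h=H_{n-1}$ and variance less than $2$.

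Put $\varphi(t)=\E H_{N(t)}$, with $H_0=0$. Then $\E H_{a_w}=\E\varphi(T)+1/n$. We have
\[
\varphi'(t)=\E\frac1{N(t)+1}=\frac{1-e^{-t}}{t}\le\min\{1,1/t\},
\]
and the standard expansion of the exponential integral gives $\varphi(t)=\ln t+\gamma+O(e^{-t})$ for $t\ge1$. If $T\ge h/2$, then $|\varphi(T)-\varphi(h)|\le2|T-h|/h$. Otherwise $|\varphi(T)-\varphi(h)|\le|T-h|\le2(T-h)^2/h$. Hence
\[
\E\varphi(T)=\varphi(h)+O(1/h)=\ln\ln n+\gamma+O(1/\log n),
\]
and the claim follows. \qed
\end{proof}

\section{Future work}

In the fixed-list model, identical lists maximize $\E\sum_w f(k_w)$ when $f(k)$ is $\ln k$, $H_k$ or $k$. It would be useful to characterize the functions $f$ with this property. Our results concern the mean of $C$, and we have no comparably sharp bound for its upper tail. Finally, schools usually have several seats. A school with $s$ seats, all of them filled, accepts its $k$th applicant with probability $s/k$. We do not know which lists cause the most withdrawn offers when the capacities differ.

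\begin{thebibliography}{99}

\bibitem{ABG+16}
H.~Aziz, P.~Bir\'o, S.~Gaspers, R.~de~Haan, N.~Mattei, and B.~Rastegari.
Stable matching with uncertain linear preferences.
arXiv preprint, July 2016. Preliminary version in \emph{Proc.\ SAGT 2016}.

\bibitem{DJPR17}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
Independent sets, matchings, and occupancy fractions.
\emph{Journal of the London Mathematical Society}, 96(1):47--66, 2017.

\bibitem{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{GS85}
D.~Gale and M.~Sotomayor.
Some remarks on the stable matching problem.
\emph{Discrete Applied Mathematics}, 11(3):223--232, 1985.

\bibitem{GMM21}
H.~Gimbert, C.~Mathieu, and S.~Mauras.
Two-sided matching markets with strongly correlated preferences.
In \emph{Proc.\ FCT 2021}.

\bibitem{HL72}
O.~J. Heilmann and E.~H. Lieb.
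Theory of monomer-dimer systems.
\emph{Communications in Mathematical Physics}, 25:190--232, 1972.

\bibitem{Kno09}
V.~Knoblauch.
Marriage matching and gender satisfaction.
\emph{Social Choice and Welfare}, 32:15--27, 2009.

\bibitem{Knu76}
D.~E. Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}.
Les Presses de l'Universit\'e de Montr\'eal, 1976.
English translation: CRM Proceedings and Lecture Notes, vol.~10, AMS, 1997.

\bibitem{Knu96}
D.~E. Knuth.
An exact analysis of stable allocation.
\emph{Journal of Algorithms}, 20:431--442, 1996. arXiv:math/9503235.

\bibitem{KMP90}
D.~E. Knuth, R.~Motwani, and B.~Pittel.
Stable husbands.
\emph{Random Structures and Algorithms}, 1:1--14, 1990. arXiv:math/9201303.

\bibitem{MW71}
D.~G. McVitie and L.~B. Wilson.
The stable marriage problem.
\emph{Communications of the ACM}, 14(7):486--490, 1971.

\bibitem{Wil72}
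L.~B. Wilson.
An analysis of the stable marriage assignment algorithm.
\emph{BIT}, 12:569--575, 1972.

\end{thebibliography}
\end{document}
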